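\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{A Short Proof of the Flat Cryptomorphism for $q$-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Byrne, Ceria, Ionica, Jurrius and Sa\c{c}\i kara proved that the flat axioms and
the rank axioms for $q$-matroids are equivalent. We give a short, self-contained
proof, valid over any field. In a list of one-dimensional subspaces, we count the
terms that lie outside the closure of their predecessors. Swapping two neighbours
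does not change this count, and concatenating two lists then shows that it is the
required rank. We also shorten their derivation of subspace designs from
$q$-Steiner systems, which includes a $2$-$(13,4,5115;2)$ design.
\end{abstract}

\section{Introduction}

A $q$-matroid is the $q$-analogue of a matroid: its rank function is defined on
the subspaces of a vector space instead of the subsets of a set. The notion is due
to Crapo \cite{Crapo} and was found again by Jurrius and Pellikaan \cite{JP}. Like
matroids, $q$-matroids admit many axiom systems, and an equivalence between two of
them is known as a \emph{cryptomorphism}; see \cite{BCJ} for a large collection.

The main theorem of Byrne, Ceria, Ionica, Jurrius and Sa\c{c}\i kara
\cite[Theorem~3.13]{BCIJS} is the cryptomorphism between flats and rank. With it
they attach a $q$-perfect matroid design to each $q$-Steiner system and obtain new
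subspace designs, following the classical construction of Murty, Young and Edmonds
\cite{MYE}.

The difficulty in the theorem lies in producing a rank function from the flats. In
\cite{BCIJS} the flats are shown to form a semimodular lattice, the
Jordan--Dedekind theorem \cite[Proposition~3.3.2]{Stanley} is invoked, and the rank
axioms are checked by constructing and comparing chains. Over a finite field one
can instead pass to a matroid on the projective points \cite{Jany}, but this
presupposes the classical form of the same theorem. The argument closest to ours is
that of Bollen, Crapo and Jurrius \cite[Proposition~1 and Theorem~2]{BolCJ}, who
start from a red and green colouring of the covers in the subspace lattice. They
count the red covers in a chain and prove that the count is independent of the
chain, using an axiom on intervals of length two and an induction over intervals.
The short proofs of the Jordan--H\"older theorem for semimodular lattices in
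\cite{GN,Patak} are also inductions on length.

We make the same count as \cite{BolCJ}, but on \emph{lists} of one-dimensional
subspaces, with redundant terms allowed. The advantage is that lists can be
reordered and concatenated. The count $\ell$ is unchanged by reordering, for a
reason visible directly in the flat axioms. For two lists $s,s'$ with the same
closure it follows that
\[
\ell(s)=\ell(ss')=\ell(s's)=\ell(s').
\]
This line takes the place of semimodularity, the Jordan--Dedekind theorem and the
induction behind it. The rank axioms are then read off from a single formula, and
no result on lattices, matroids or $q$-matroids is quoted. We do not know an
earlier source for the concatenation argument, although it is elementary enough to
be folklore. The other ingredients are familiar. Exchanging adjacent steps is the
usual local move in Jordan--H\"older arguments, our deduction of submodularity is
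the ladder argument of \cite{BolCJ}, and the passage from rank to flats is a
condensed form of the standard one.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:crypto}
contains the whole proof of the cryptomorphism. In Section~\ref{sec:designs} we
recover the $q$-perfect matroid designs and the subspace designs of \cite{BCIJS}.

\section{Preliminaries}\label{sec:prelim}

We fix a vector space $E$ of finite dimension $n$. The field is arbitrary, except
in the discussion of designs, where it is $\mathbb{F}_q$. The letters $x$ and $x_i$
always stand for one-dimensional subspaces of $E$.

\subsection{Covers and chains}

Let $\F$ be a family of subspaces of $E$ and let $F,G\in\F$. We say that $G$
{\bf covers} $F$ if $F\subsetneq G$ and no member of $\F$ lies strictly between
them. A {\bf maximal chain} of {\bf length} $m$ from $F$ to $G$ is a sequence
$F=F_0,F_1,\ldots,F_m=G$ in $\F$ in which each term covers the previous one. As $n$
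is finite, such a chain exists whenever $F\subseteq G$.

\subsection{$q$-Matroids}

\begin{definition}
A {\bf $q$-matroid} $(E,r)$ is given by an integer {\bf rank} $r(A)$ for each
subspace $A\subseteq E$, subject to the following conditions for all subspaces
$A,B$.
\begin{description}
\item[(R1)] $0\le r(A)\le\dim A$.
\item[(R2)] $A\subseteq B$ implies $r(A)\le r(B)$.
\item[(R3)] $r(A+B)+r(A\cap B)\le r(A)+r(B)$.
\end{description}
Its {\bf flats} are the subspaces $F$ with $r(F+x)>r(F)$ for all $x\nsubseteq F$;
they form the family $\F_r$. A subspace $A$ is {\bf independent} if $r(A)=\dim A$,
and {\bf dependent} otherwise. A {\bf circuit} is a minimal dependent space. If the
dimension of a flat is determined by its rank, then $(E,r)$ is a
{\bf $q$-perfect matroid design} ($q$-PMD).
\end{definition}

\begin{definition}
The {\bf flat axioms} for a family $\F$ of subspaces of $E$ are the following.
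\begin{description}
\item[(F1)] $E\in\F$.
\item[(F2)] The intersection of two members of $\F$ belongs to $\F$.
\item[(F3)] If $F\in\F$ and $x\nsubseteq F$, then exactly one cover of $F$
contains $x$.
\end{description}
\end{definition}

Under (F1) and (F2), a member of $\F$ of least dimension containing a subspace $A$
lies in every other member containing $A$. We call it the {\bf closure} $\cl(A)$.
Closure preserves inclusions, and $\cl(A+x)=\cl(\cl(A)+x)$, because the same
members of $\F$ contain $A+x$ and $\cl(A)+x$.

\subsection{Subspace designs}

A family of $k$-dimensional subspaces of $E=\mathbb{F}_q^n$, the {\bf blocks}, is a
$t$-$(n,k,\lambda;q)$ {\bf design} if each $t$-space lies in exactly $\lambda$
blocks. When $\lambda=1$ it is a {\bf $q$-Steiner system} $S(t,k,n;q)$. We write
$[m]=(q^m-1)/(q-1)$. An $m$-space has $[m]$ subspaces of codimension one, and each
of its $i$-dimensional subspaces lies in $[m-i]$ of its $(i+1)$-dimensional
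subspaces.

\section{The Cryptomorphism between Flats and Rank}\label{sec:crypto}

We begin by restating (F3) in terms of closure.

\begin{lemma}\label{lem:cover}
Let $\F$ satisfy (F1) and (F2). If $F\in\F$ and a cover $G$ of $F$ contains
$x\nsubseteq F$, then $G=\cl(F+x)$. Hence (F3) holds if and only if $\cl(F+x)$
covers $F$ for all $F\in\F$ and $x\nsubseteq F$.
\end{lemma}
\begin{proof}
We have $F\subsetneq\cl(F+x)\subseteq G$.
\end{proof}

Now let $\F$ satisfy (F1)--(F3). To a list $s=(x_1,\ldots,x_m)$, possibly empty, we
attach the chain
\[
F_0\subseteq F_1\subseteq\cdots\subseteq F_m,\qquad F_i=\cl(x_1+\cdots+x_i),
\]
which starts at $F_0=\cl(0)$. Since $F_i=\cl(F_{i-1}+x_i)$, the $i$th step is an
equality if $x_i\subseteq F_{i-1}$ and a cover otherwise. Let $\ell(s)$ be the
number of steps that are covers, and put $\cl(s)=F_m$.

\begin{lemma}\label{lem:swap}
If $\cl(s)=\cl(s')$, then $\ell(s)=\ell(s')$.
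\end{lemma}
\begin{proof}
Swapping $x_i$ and $x_{i+1}$ in a list changes no term of its chain except possibly
$F_i$. The number of covers among the two steps
$F_{i-1}\subseteq F_i\subseteq F_{i+1}$ is $0$ if $F_{i+1}=F_{i-1}$, is $1$ if
$F_{i+1}$ covers $F_{i-1}$, and is $2$ otherwise. This does not depend on $F_i$, so
$\ell$ is unchanged by the swap, and hence by any reordering. As
$\cl(s)=\cl(s')$, appending either list to the other adds only equalities to the
chain. Therefore $\ell(s)=\ell(ss')=\ell(s's)=\ell(s')$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.13]{BCIJS}}]\label{thm:main}
Let $E$ be a finite-dimensional vector space over any field.
\begin{enumerate}
\item Let $\F$ satisfy (F1)--(F3). For each subspace $A$, all maximal chains from
$\cl(0)$ to $\cl(A)$ have the same length $r_\F(A)$. The pair $(E,r_\F)$ is a
$q$-matroid, and its family of flats is $\F$.
\item Let $(E,r)$ be a $q$-matroid. Then $\F_r$ satisfies (F1)--(F3), and
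$r=r_{\F_r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $F_0,\ldots,F_m$ be a maximal chain from $\cl(0)$ to $\cl(A)$, and choose
$x_i\subseteq F_i$ with $x_i\nsubseteq F_{i-1}$. By Lemma~\ref{lem:cover}, this is
the chain of the list $(x_1,\ldots,x_m)$. By Lemma~\ref{lem:swap}, $m=\ell(s)$ for
any list $s$ that spans $A$. So $r_\F(A)=\ell(s)$ is well defined, and appending
$x$ to $s$ gives
\begin{equation}\label{eq:step}
r_\F(A+x)-r_\F(A)=
\begin{cases}
0&\text{if }x\subseteq\cl(A),\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Since $r_\F(0)=0$, adding one dimension at a time gives (R1) and (R2). For (R3),
add the terms of a list spanning $B$, one at a time, both to $A$ and to $A\cap B$.
Closure preserves inclusions, so by \eqref{eq:step} a term that raises the rank in
the first case also raises it in the second. Hence
\[
r_\F(A+B)-r_\F(A)\le r_\F(B)-r_\F(A\cap B).
\]
Finally, \eqref{eq:step} shows that $A$ is a flat of $(E,r_\F)$ exactly when
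$\cl(A)=A$, that is, when $A\in\F$.

\medskip
2. For $A\subseteq B$ we have
\begin{equation}\label{eq:decr}
0\le r(B+x)-r(B)\le r(A+x)-r(A)\le 1.
\end{equation}
The first inequality is (R2). The second is (R3) for $A+x$ and $B$, combined with
(R2). The third is (R3) for $A$ and $x$, combined with (R1).

Given $A$, choose $A^*\supseteq A$ maximal subject to $r(A^*)=r(A)$. By maximality,
$A^*$ is a flat. If $F$ is any flat containing $A$ and $x\subseteq A^*$, then
$r(A+x)=r(A)$, so $r(F+x)=r(F)$ by \eqref{eq:decr}, and so $x\subseteq F$. Thus
$A^*$ is the smallest flat containing $A$. Taking for $A$ the space $E$, or the
intersection of two flats, we get $A^*=A$. This proves (F1) and (F2), and shows
that $\cl(A)=A^*$ has rank $r(A)$.

By (R2) and the definition of a flat, $r$ is strictly increasing on flats. If $F$
is a flat and $x\nsubseteq F$, then $\cl(F+x)$ has rank $r(F+x)=r(F)+1$, so it
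covers $F$. By Lemma~\ref{lem:cover}, (F3) holds and every cover is of this form.
Every cover therefore raises $r$ by exactly one, and a maximal chain from $\cl(0)$
to $\cl(A)$ has length $r(\cl(A))-r(\cl(0))=r(A)$.
\end{proof}

\section{$q$-PMDs and Their Subspace Designs}\label{sec:designs}

In this section we fix an $S(t,k,n;q)$ with $1\le t\le k<n$. The statements are
those of \cite[Sections~4.1 and~4.2]{BCIJS}.

\subsection{The $q$-PMD of a $q$-Steiner system}

\begin{proposition}\label{prop:pmd}
Let $\F$ consist of the subspaces of dimension less than $t$, the blocks, and $E$.
Then $\F$ is the family of all intersections of blocks, and it is the family of
flats of a $q$-PMD $M$ with rank function
\[
r(A)=
\begin{cases}
\min(\dim A,t)&\text{if $A$ lies in a block},\\
t+1&\text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
Axiom (F1) is clear, and (F2) holds because distinct blocks meet in dimension less
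than $t$. Let $F\in\F$ and $x\nsubseteq F$. Then $\cl(F+x)$ is $F+x$ if
$\dim F<t-1$, is a block if $\dim F=t-1$, and is $E$ if $F$ is a block. In each
case it covers $F$, so Theorem~\ref{thm:main} applies. The flats of rank $i<t$ are
the $i$-spaces, those of rank $t$ are the blocks, and $E$ has rank $t+1$. This
gives the $q$-PMD property and the formula for $r$.

By (F1) and (F2), every intersection of blocks is in $\F$, the empty intersection
being $E$. Conversely, let $\dim F<t$ and $x\nsubseteq F$, and extend $F$ to a
$(t-1)$-space $T$ that does not contain $x$. The blocks through $T$ have union $E$,
so there are at least two, and only one contains $x$. Hence $F$ is the intersection
of the blocks containing it.
\end{proof}

\subsection{Designs from independent spaces and circuits}

The double count in part 3 below is the one used in \cite[Theorem~4.11]{BCIJS}. We
shorten it by deducing the number of non-circuits directly from part 1.

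\begin{theorem}\label{thm:designs}
Let $M$ be the $q$-PMD of Proposition~\ref{prop:pmd}.
\begin{enumerate}
\item The circuits of dimension $t+1$ form a $t$-$(n,t+1,[k-t];q)$ design.
\item The independent spaces of dimension $t+1$ form a
$t$-$(n,t+1,q^{k-t}[n-k];q)$ design.
\item For $n\ge t+2$, the circuits of dimension $t+2$ form a
$t$-$(n,t+2,\lambda;q)$ design with
\[
\lambda=\frac{q^{k-t}[n-k]\bigl([n-t-1]-[t+1][k-t]\bigr)}{q+1}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Spaces of dimension at most $t$ are independent. So a $(t+1)$-space is a circuit if
it lies in a block, and is independent otherwise. Fix a $t$-space $T$. It lies in
one block, so $[k-t]$ of the $(t+1)$-spaces through $T$ are circuits, and the other
$[n-t]-[k-t]=q^{k-t}[n-k]$ are independent. This proves parts 1 and 2.

Let $I$ be an independent $(t+1)$-space. Each of the $[n-t-1]$ spaces $C\supseteq I$
of dimension $t+2$ is dependent, so it is a circuit unless it contains a circuit
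$D$ of dimension $t+1$. Such a $D$ is unique: two of them would meet in a
$t$-space and hence lie in the same block, which would then contain their sum $C$,
and so $I$. Thus $D\mapsto I+D$ matches the $(t+1)$-dimensional circuits that meet
$I$ in a $t$-space with the non-circuits $C$. By part 1 there are $[t+1][k-t]$ of
these, so $I$ lies in $[n-t-1]-[t+1][k-t]$ circuits of dimension $t+2$.

A circuit $C\supseteq T$ of dimension $t+2$ contains $q+1$ spaces $I\supseteq T$ of
dimension $t+1$, all independent. Counting the pairs $(I,C)$ in two ways, with
part 2, proves part 3.
\end{proof}

\begin{corollary}
There is a $2$-$(13,4,5115;2)$ design.
\end{corollary}
\begin{proof}
An $S(2,3,13;2)$ exists by \cite{BEOVW}. By Theorem~\ref{thm:designs}, each
$2$-space lies in $2046\cdot1016/3=692912$ of its $4$-dimensional circuits. A
$2$-space lies in $[11][10]/3=698027$ subspaces of dimension $4$ altogether, so the
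$4$-spaces that are not circuits form a design with
$\lambda=698027-692912=5115$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BolCJ}
G.~Bollen, H.~Crapo, R.~Jurrius,
The Tutte $q$-polynomial, arXiv:1707.03459 (2017).

\bibitem{BEOVW}
M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, A.~Wassermann,
Existence of $q$-analogs of Steiner systems,
Forum Math. Pi \textbf{4} (2016), e7.

\bibitem{BCIJS}
E.~Byrne, M.~Ceria, S.~Ionica, R.~Jurrius, E.~Sa\c{c}\i kara,
Constructions of new matroids and designs over $\mathbb{F}_q$,
arXiv:2005.03369.

\bibitem{BCJ}
E.~Byrne, M.~Ceria, R.~Jurrius,
Constructions of new $q$-cryptomorphisms,
J. Combin. Theory Ser. B \textbf{153} (2022), 149--194.

\bibitem{Crapo}
H.~Crapo,
\emph{On the theory of combinatorial independence},
Ph.D. thesis, Massachusetts Institute of Technology, 1964.

\bibitem{GN}
G.~Gr\"atzer, J.~B.~Nation,
A new look at the Jordan--H\"older theorem for semimodular lattices,
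Algebra Universalis \textbf{64} (2010), 309--311.

\bibitem{Jany}
B.~Jany,
The projectivization matroid of a $q$-matroid, arXiv:2204.01232 (2022).

\bibitem{JP}
R.~Jurrius, R.~Pellikaan,
Defining the $q$-analogue of a matroid,
Electron. J. Combin. \textbf{25}(3) (2018), P3.2.

\bibitem{MYE}
U.~S.~R.~Murty, H.~P.~Young, J.~Edmonds,
Equicardinal matroids and matroid-designs,
in: Proc. Second Chapel Hill Conference on Combinatorial Mathematics and its
Applications, 1970.

\bibitem{Patak}
P.~Pat\'ak,
Jordan--H\"older with uniqueness for semimodular semilattices,
arXiv:1908.09912 (2019).

\bibitem{Stanley}
R.~P.~Stanley,
\emph{Enumerative Combinatorics}, Vol.~1, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
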